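\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\gw}{\omega}
\newcommand{\gz}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Classification of uniformly RC-positive bundles and surfaces]{Classification of uniformly RC-positive vector bundles and complex surfaces}
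\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using metrics built from a profile in one real variable, we show that a holomorphic vector bundle on a compact complex manifold is uniformly RC-positive exactly when its Harder--Narasimhan slopes are positive for some Gauduchon metric. Over a projective base this is equivalent to the asymptotic vanishing of the top cohomology of its tensor powers, which gives a converse to the Andreotti--Grauert theorem in top degree for bundles of any rank. We deduce that every Kato surface has uniformly RC-positive tangent bundle. Together with the global spherical shell theorem, this completes the classification of compact complex surfaces with this property. We also show that every Hopf surface has a finite cover with positive real bisectional curvature.
\end{abstract}


\maketitle

\section{Introduction}

Uniform RC-positivity is a curvature condition introduced by Yang \cite{Y18,Y20} as a differential geometric counterpart of rational connectedness. Let $(E,h)$ be a Hermitian holomorphic vector bundle on a complex manifold $X$. In a holomorphic frame, and for vectors $u,v \in T^{1,0}X$ extended to be constant in holomorphic coordinates, the Chern curvature is
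\begin{equation} \label{f:curv}
\Theta_h(u,\bar v) = - \del_u \del_{\bar v} h + (\del_u h) h^{-1} (\del_{\bar v} h).
\end{equation}
We regard $\Theta_h(u) := \Theta_h(u,\bar u)$ as a Hermitian form on $E$. The metric $h$ is \emph{uniformly RC-positive} if at every point there is a vector $u$ with $\Theta_h(u) > 0$. A weaker condition is positivity of the mean curvature $\Lambda_\gw \Theta_h = \sum_i \Theta_h(e_i)$, where $\{e_i\}$ is a unitary frame for some Hermitian metric $\gw$. Li--Zhang--Zhang \cite{LZZ} characterized the bundles having a metric of positive mean curvature in terms of slopes. In rank greater than one a sum of indefinite forms can be positive, so their metrics need not be uniformly RC-positive. In this paper we determine which bundles admit uniformly RC-positive metrics.

\begin{thm} \label{t:main} Let $E$ be a holomorphic vector bundle on a compact connected complex manifold $X$ of dimension $n \geq 2$. The following are equivalent:
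\begin{enumerate}
\item $E$ admits a uniformly RC-positive Hermitian metric.
\item There are Hermitian metrics $h$ on $E$ and $\gw$ on $X$ with $\Lambda_\gw \Theta_h > 0$.
\item For some Gauduchon metric, every nonzero coherent subsheaf of $E^*$ has negative degree.
\end{enumerate}
If $X$ is projective, they are also equivalent to:
\begin{enumerate}
\item[(4)] For every line bundle $L$, one has $H^n(X, E^{\otimes m} \otimes L) = 0$ for all large $m$.
\end{enumerate}
Furthermore, every metric $h$ as in (2) is a $C^1$ limit of uniformly RC-positive metrics.
\end{thm}

\begin{rmk} The implications (1)$\Rightarrow$(2)$\Rightarrow$(4) are standard, and the equivalence of (2) and (3) is the theorem of \cite{LZZ}. To our knowledge the implications (2)$\Rightarrow$(1) and (4)$\Rightarrow$(1) were not previously known. For line bundles the first is trivial, and the second is Yang's partial converse to the Andreotti--Grauert theorem \cite{Y19}. Applying Theorem \ref{t:main} to $TX$ and using \cite{LZZ}, one sees that rationally connected projective manifolds have uniformly RC-positive tangent bundles, for which Yang \cite{Y20} had constructed Finsler metrics. We claim no priority for this special case.
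\end{rmk}

The closest earlier work on tangent bundles is that of Qing--Sun--Zhou \cite{QSZ}. They proved that Hopf surfaces have uniformly RC-positive tangent bundles, and they classified the compact complex surfaces with this property, leaving aside minimal surfaces of class VII with $b_2 > 0$. Theorem \ref{t:main} allows us to treat the remaining case. Throughout, \emph{Inoue surface} means one of the surfaces with $b_2 = 0$ constructed in \cite{Inoue}.

\begin{cor} \label{c:surfaces} Let $X$ be a compact complex surface. Then $TX$ admits a uniformly RC-positive Hermitian metric if and only if one of the following holds:
\begin{enumerate}
\item $X$ is rational.
\item $X$ is of class VII, and its minimal model is not an Inoue surface.
\end{enumerate}
\end{cor}

We prove directly that Kato surfaces and their blowups have this property. The global spherical shell theorem, proved in the recent preprint \cite{GSS}, is used only to know that there are no other minimal class VII surfaces with $b_2 > 0$.

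Our ansatz on Hopf surfaces comes from the construction of pluriclosed solitons by Streets--Ustinovskiy \cite{SU}. They write the metric in logarithmic coordinates as a matrix of functions of one real variable $x$. The curvature equation becomes an ODE, and the locus where $x$ degenerates is handled separately. In \S \ref{s:Hopf} we use their ansatz with a different ODE. In \S \ref{s:construction} we treat an arbitrary bundle, also with a one-variable profile, taking $x$ to be a Morse function and the profile to be periodic with a very short period. Rapid oscillation of this kind goes back to Nash \cite{Nash} (cf. \cite{Gromov}), and our profile is a corrector in the sense of homogenization theory \cite{BLP}.

On Hopf surfaces the ansatz gives a further result. The \emph{real bisectional curvature} \cite{YZ} of a Hermitian metric is $\BB(\Xi) = R_{i \bar j k \bar l}\, \Xi^{i \bar j} \Xi^{k \bar l}$, where $R$ is the Chern curvature and $\Xi \neq 0$ is positive semidefinite. For $\Xi$ of rank one this is the holomorphic sectional curvature. Lin--Ren \cite{LR} recently found a Hopf surface with $\BB > 0$, disproving a conjecture of Yang--Zheng.

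\begin{thm} \label{t:Hopf} Every Hopf surface has a finite unramified cover which admits a Hermitian metric of positive real bisectional curvature. No cover is needed for diagonal Hopf surfaces with positive real multipliers.
\end{thm}

We do not know whether the cover can be avoided in general.

\section{Toric construction on Hopf surfaces} \label{s:Hopf}

\subsection{Invariant metrics}

By \cite{Kodaira}, every Hopf surface has a finite unramified cover which is primary, that is, of the form $X_\lambda = (\C^2 \setminus \{0\})/\langle \gamma_\lambda \rangle$ with
\[
\gamma_\lambda(z_1,z_2) = (\alpha z_1 + \lambda z_2^m, \beta z_2), \qquad 0 < |\alpha| \leq |\beta| < 1, \qquad \lambda(\alpha - \beta^m) = 0.
\]
Rescaling $z_1$ shows that the surfaces $X_\lambda$ with $\lambda \neq 0$ are all biholomorphic, so they are arbitrarily small deformations of the diagonal surface $X_0$. Uniform RC-positivity and the condition $\BB > 0$ are both open under deformation. It therefore suffices to construct metrics on $X_0$ and its covers.

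Set $a_1 = -\log |\alpha|$ and $a_2 = - \log |\beta|$, so that $a_1 \geq a_2 > 0$, and let $Z = a_1 z_1 \del_{z_1} + a_2 z_2 \del_{z_2}$. Up to a constant factor, the coordinates of \cite[\S 2]{SU} are
\[
u = \frac{\log z_1}{a_1} - \frac{\log z_2}{a_2}, \qquad w = \frac{\log z_2}{a_2}, \qquad x = u + \bar u.
\]
In these coordinates $Z = \del_w$. Let $r_1 = a_1 - a_2/2$ and $r_2 = a_2/2$, and define
\[
\varphi(k) = \frac{a_2}{2} k(1-k) + \left( \frac{1}{r_1 k} + \frac{1}{r_2(1-k)} \right)^{-1}.
\]
The second term is concave. Thus $\varphi$ is smooth on $[0,1]$, is positive on $(0,1)$, and satisfies
\[
\varphi(0) = \varphi(1) = 0, \qquad \varphi'(0) = a_1, \qquad \varphi'(1) = - a_2, \qquad \varphi'' \leq - a_2.
\]
Let $k \colon \R \to (0,1)$ solve $k' = \varphi(k)$, and set
\begin{equation} \label{f:g0}
\theta = dw + k(x)\, du, \qquad g_0 = |\theta|^2 + c\, k'(x) |du|^2, \qquad c = \frac{3}{2a_2}.
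\end{equation}
Metrics of this type appear in \cite{GO}, and semipositive curvature on diagonal Hopf surfaces was found in \cite{Y16}.

\begin{lemma} \label{l:g0} The metric $g_0$ extends smoothly to $\C^2 \setminus \{0\}$. At any point there are holomorphic coordinates $(w,\gz)$, centered there, such that $Z = \del_w$ and
\begin{equation} \label{f:normal}
\theta = dw + \psi_\gz\, d\gz, \qquad g_0 = |\theta|^2 + c\, \psi_{\gz \bar\gz} |d\gz|^2, \qquad \psi(\gz) = |\gz|^2 - \tfrac{S}{4} |\gz|^4 + O(|\gz|^5),
\end{equation}
where $S = -\varphi''(k)$, so that $cS > 1$. At this point, for $v = (v_1,v_2)$ and $y = (y_1,y_2)$,
\begin{equation} \label{f:R0}
R(v,\bar v,y,\bar y) = |v_2|^2 \left( c^{-1} |y_1|^2 + (cS - 1) |y_2|^2 \right).
\end{equation}
\begin{proof} Near $\{z_1 = 0\}$ use the coordinates $w$ and $\gz = e^{a_1 u}$. Integrating the ODE gives $a_1 x = \log k + \ell(k)$ with $\ell$ smooth at $0$. Hence $k$ is $|\gz|^2$ times a positive smooth function of $|\gz|^2$. The first two formulas in (\ref{f:normal}) then hold with $\psi = \int_{-\infty}^x k$, which is smooth and strictly subharmonic in $\gz$. Near $\{z_2 = 0\}$ argue in the same way with the coordinates $w + u$ and $\gz = e^{-a_2 u}$ and with $\psi = \int_x^\infty (1-k)$.

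The transverse metric $\psi_{\gz\bar\gz}|d\gz|^2 = k'|du|^2$ has curvature $-(\log k')''/k' = -\varphi''(k)$. Adding a holomorphic function of $\gz$ to $w$ changes $\psi$ by an arbitrary harmonic function. Together with a change of $\gz$, this gives the stated expansion of $\psi$. At the origin we now have
\[
\del_v \del_{\bar v}\, g_0(y,\bar y) = (1 - cS)|v_2|^2 |y_2|^2, \qquad \del_v\, g_0(y, \bar y') = v_2\, y_1\, \bar y_2',
\]
and (\ref{f:R0}) follows from (\ref{f:curv}).
\end{proof}
\end{lemma}

The metric $g_0$ is invariant under $\gamma_0$, and $\Theta_{g_0}(\del_\gz) > 0$ by (\ref{f:R0}). We recover the following result of \cite{QSZ}.

\begin{cor} \label{c:primary} Primary Hopf surfaces have uniformly RC-positive tangent bundles.
\end{cor}

\subsection{Positive real bisectional curvature}

By (\ref{f:R0}), the real bisectional curvature of $g_0$ is nonnegative and vanishes only on multiples of $Z \otimes \bar Z$. We remove this null direction by tilting $\theta$. Let $\phi_t(z) = (e^{a_1 t} z_1, e^{a_2 t} z_2)$ denote the flow of $Z + \bar Z$, whose orbit space is compact.

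\begin{prop} \label{p:tilt} There is a $\phi_t$-invariant Hermitian metric on $\C^2 \setminus \{0\}$ with $\BB > 0$.
\begin{proof} Define $\rho > 0$ by $|z_1|^2 \rho^{-a_1} + |z_2|^2 \rho^{-a_2} = 1$. Then $Z \rho = \bar Z \rho = \rho$. The holomorphic form $\tau = z_1 z_2\, du$ has no zeros on $\C^2 \setminus \{0\}$ and annihilates $Z$. Choose an integer $l \geq 0$ with $a_1 - l a_2 \in (0,a_2]$, and set
\[
b_1 = \rho^{-(2a_1 + a_2)/2}\, \bar z_1 \tau, \qquad b_2 = \rho^{-(a_1 + (l+1)a_2)/2}\, \bar z_2^{\,l} \tau.
\]
These forms have no common zero, and they satisfy
\[
L_Z b_j = \nu_j b_j = - L_{\bar Z} b_j, \qquad \nu_1 = \frac{a_2}{2}, \qquad \nu_2 = \frac{a_1 + a_2 - l a_2}{2} \in \left( \frac{a_2}{2}, a_2 \right].
\]
In particular they are $\phi_t$-invariant, $\nu_1 \neq \nu_2$, and $0 < c\nu_j < 2$. For a $\phi_t$-invariant function $f$ to be chosen below, let
\[
g_\delta = e^{\delta^2 f} \left( |\theta + \delta (b_1 + b_2)|^2 + c\, k' |du|^2 \right).
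\]

Work at the center of coordinates as in Lemma \ref{l:g0}. Write $b_j = F_j\, d\gz$, $F = F_1 + F_2$ and $P = \psi_\gz + \delta F$. Let $v = (1,\eps)$, and write $O_i$ for $O((|\eps| + |\delta|)^i)$. Without the conformal factor the metric is
\[
g(v,\bar y) = (1 + P\eps) \overline{(y_1 + P y_2)} + c\, \psi_{\gz\bar\gz}\, \eps \bar y_2.
\]
At the origin $P = O_1$, $\del_v P = O_1$ and $\del_{\bar v} P = \bar\eps + \delta F_{\bar w} + O_2$. Hence
\[
\del_v \del_{\bar v}\, g(v,\bar v) = 2\delta \re (\eps F_{w \bar w}) + O_3, \qquad \del_v\, g(v,\bar y) = \left( \eps + \delta \overline{F_{\bar w}} \right) \bar y_2 + O_2.
\]
Using (\ref{f:curv}), restoring the conformal factor and completing the square, we obtain
\begin{align} \label{f:expansion}
R(v,\bar v,v,\bar v) &= c^{-1} \left| \eps + \delta \overline{F_{\bar w}} \right|^2 - 2\delta \re(\eps F_{w\bar w}) - \delta^2 f_{w \bar w} + O_3 \notag \\
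&= c^{-1} \left| \eps + \delta \overline{F_{\bar w}} - c\delta \overline{F_{w\bar w}} \right|^2 + \delta^2 \left( G - f_{w\bar w} \right) + O_3,
\end{align}
where $G = 2 \re (\overline{F_{\bar w}} F_{w \bar w}) - c |F_{w\bar w}|^2$. Since $F_{\bar w} = -\sum \nu_j F_j$ and $F_{w\bar w} = - \sum \nu_j^2 F_j$,
\[
G = \sum_{j=1}^2 \nu_j^3 (2 - c\nu_j) |F_j|^2 + C_0\, q, \qquad C_0 = 2\nu_1\nu_2(\nu_1 + \nu_2 - c\nu_1\nu_2).
\]
Here $q = \re \langle b_1, b_2 \rangle$ is a globally defined $\phi_t$-invariant function, the inner product being that of the transverse metric $k'|du|^2$. It satisfies $q_{w\bar w} = -(\nu_1 - \nu_2)^2 q$. We choose $f = - C_0 (\nu_1 - \nu_2)^{-2} q$, and then $G - f_{w\bar w} > 0$ everywhere. By compactness of the orbit space, (\ref{f:expansion}) gives a constant $c_0 > 0$ such that $R(v,\bar v,v,\bar v) \geq c_0 (|\eps|^2 + \delta^2)$ for all small $\eps$ and $\delta$.

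Up to scale, any $\Xi \geq 0$ near $Z \otimes \bar Z$ has the form $v \otimes \bar v + s\, \del_\gz \otimes \del_{\bar\gz}$ with $\eps$ and $s \geq 0$ small. By (\ref{f:R0}),
\[
\BB(\Xi) = R(v,\bar v,v,\bar v) + s \left( c^{-1} + o(1) \right) \qquad \mbox{as } (\eps,\delta,s) \to 0.
\]
Thus $\BB > 0$ on a fixed conical neighborhood of $Z \otimes \bar Z$ for all small $\delta \neq 0$. Outside this neighborhood $g_0$ has $\BB > 0$, and by compactness so does $g_\delta$ for small $\delta$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:Hopf}] Let $g$ be the metric of Proposition \ref{p:tilt}. If $\alpha,\beta > 0$, then $\gamma_0 = \phi_{-1}$ and $g$ descends to $X_0$. In general $\gamma_0^j = \phi_{-j} \circ U_j$, where $U_j$ is diagonal and unitary, and we can choose $j \geq 1$ with $U_j$ as close to the identity as we like. Using a fixed cutoff function of $\rho$, interpolate between $g$ near $\{\rho \leq 1\}$ and $U_j^* g$ on $\{\rho \geq e\}$. The interpolation takes place on a fixed compact set, so it preserves $\BB > 0$ when $U_j$ is close to the identity. Now $(\gamma_0^j)^* g = U_j^* g$, and $\{1 \leq \rho \leq e^{2j}\}$ is a fundamental domain for $\gamma_0^j$. Hence the new metric defines a metric on the $j$-fold cover of $X_0$. The $j$-fold cover of $X_\lambda$ is an arbitrarily small deformation of this surface, and the theorem follows.
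\end{proof}

\section{Construction of uniformly RC-positive metrics} \label{s:construction}

In (\ref{f:R0}) the curvature is carried by the single direction transverse to the level sets of $x$. We now use this feature of one-variable profiles to correct the curvature of an arbitrary bundle. We rely on the following consequence of (\ref{f:curv}): if $\eta$ is a Hermitian form on $E$ which is small in $C^1$, then in a fixed holomorphic frame
\begin{equation} \label{f:perturb}
\Theta_{h + \eta}(u,\bar v) = \Theta_h(u,\bar v) - \del_u \del_{\bar v} \eta + O(\|\eta\|_{C^1}) |u||v|.
\end{equation}

\subsection{Critical points}

We first prepare the metric at the points where $x$ will degenerate.

\begin{lemma} \label{l:points} Suppose $\Lambda_\gw \Theta_h > 0$, and let $\Sigma \subset X$ be finite. There are metrics $h'$ arbitrarily $C^1$-close to $h$ such that $\Lambda_\gw \Theta_{h'} > 0$ on $X$, and $\Theta_{h'}(u) > 0$ for every nonzero vector $u$ at a point of $\Sigma$.
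\begin{proof} The modification is local, so we may assume $\Sigma = \{p\}$. Choose a holomorphic frame of $E$, and coordinates $z$ centered at $p$ in which $\gw$ is standard at $p$. Let
\[
M = \Lambda_\gw \Theta_h(p), \qquad T_{i \bar j} = \Theta_h(\del_i, \del_{\bar j})(p) - \tfrac{1}{n} \delta_{ij} M, \qquad Q(z) = \sum T_{i\bar j} z^i \bar z^j.
\]
Then $Q$ takes values in Hermitian matrices, and $\sum_i T_{i \bar i} = 0$. Fix a smooth function $\chi \colon \R \to [0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $r > 0$ let $\chi_r = \chi(\log|z| / \log r)$. This function equals $1$ near $p$, is supported in $\{|z| \leq r\}$, and satisfies
\[
|z| |\nabla \chi_r| + |z|^2 |\nabla^2 \chi_r| \leq C/|\log r|.
\]
Set $h' = h + \chi_r Q$. Then $\|h' - h\|_{C^1} = O(r)$, and (\ref{f:perturb}) gives
\[
\Theta_{h'}(\del_i,\del_{\bar j}) = \Theta_h(\del_i,\del_{\bar j}) - \chi_r T_{i\bar j} + O(1/|\log r|).
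\]
The $\gw$-trace of $T$ is $O(r)$ on the support of $\chi_r$, so $\Lambda_\gw \Theta_{h'} > 0$ for small $r$. Finally, $h$ and $h'$ have the same $1$-jet at $p$, so there $\Theta_{h'}(u) = \frac1n |u|^2 M > 0$.
\end{proof}
\end{lemma}

\subsection{Periodic profiles}

\begin{prop} \label{p:corrugation} Let $X$ be compact, and suppose $\Lambda_\gw \Theta_h > 0$. Then $h$ is a $C^1$ limit of uniformly RC-positive metrics.
\begin{proof} Let $x \colon X \to \R$ be a Morse function with critical set $\Sigma$. By Lemma \ref{l:points} we may assume that $\Theta_h(u) > 0$ for all nonzero vectors $u$ over an open neighborhood $U$ of $\Sigma$. Choose a smooth function $\chi \colon X \to [0,1]$ which vanishes near $\Sigma$ and equals $1$ outside $U$.

On $X \setminus \Sigma$ let $s_0$ be the unit $(1,0)$ vector field which is orthogonal to $\ker \del x$ and satisfies $\del x(s_0) = |\del x| > 0$. Cover $\supp \chi$ by finitely many open sets carrying unitary frames of $\ker \del x$. Multiply these frames by cutoff functions whose squares sum to $1$ near $\supp \chi$. This gives smooth sections $s_1, \dots, s_N$ of $\ker \del x$ such that, near $\supp \chi$,
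\begin{equation} \label{f:parseval}
\sum_{j=0}^N \Theta_h(s_j) = \Lambda_\gw \Theta_h.
\end{equation}

For $p$ near $\supp \chi$ and $t \in \R/2\pi\Z$, define the rotating vector
\[
u(p,t) = \sum_{j=0}^N e^{\ii jt} s_j(p).
\]
Its transverse component $\del x(u) = |\del x|$ is nonzero and independent of $t$. By (\ref{f:parseval}), the mean value of $\Theta_h(u)$ in $t$ is $\Lambda_\gw \Theta_h$. The ODE
\begin{equation} \label{f:ODE}
|\del x|^2\, \frac{\del^2 A}{\del t^2} = \Theta_h(u) - \Lambda_\gw \Theta_h
\end{equation}
therefore has a periodic solution $A(p,t)$ with values in Hermitian forms on $E_p$, namely
\[
A = - \frac{1}{|\del x|^2} \sum_{j \neq l} \frac{e^{\ii (j-l)t}}{(j-l)^2}\, \Theta_h(s_j, \bar s_l).
\]
Now define
\[
h_\eps(p) = h(p) + \eps^2 \chi(p)\, A\left( p, x(p)/\eps \right).
\]
Then $\|h_\eps - h\|_{C^1} = O(\eps)$. The only second derivatives of $h_\eps - h$ which are not $O(\eps)$ are those in which both derivatives fall on the variable $t$. Hence by (\ref{f:perturb}), for every $(1,0)$ vector $v$,
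\[
\Theta_{h_\eps}(v) = \Theta_h(v) - \chi\, |\del x(v)|^2\, \frac{\del^2 A}{\del t^2} + O(\eps)|v|^2,
\]
where $t = x(p)/\eps$. At a point $p \in \supp \chi$ take $v = u(p, x(p)/\eps)$. By (\ref{f:ODE}),
\begin{equation} \label{f:final}
\Theta_{h_\eps}(v) = (1 - \chi)\, \Theta_h(u) + \chi\, \Lambda_\gw \Theta_h + O(\eps).
\end{equation}
Wherever $\chi < 1$ we have $p \in U$, and so $\Theta_h(u) > 0$. Thus the sum of the first two terms in (\ref{f:final}) is positive definite on the compact set $\supp \chi \times \R/2\pi\Z$. As a function of $(p,t)$ it does not depend on $\eps$, so $\Theta_{h_\eps}(v) > 0$ for small $\eps$. Finally, the complement of $\supp \chi$ lies in $U$, and there $h_\eps = h$.
\end{proof}
\end{prop}

\section{Slopes and cohomology}

\subsection{Slopes}

A Hermitian metric $\gw$ is \emph{Gauduchon} if $\del \delb \gw^{n-1} = 0$. By Gauduchon's theorem every conformal class contains such a metric.

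\begin{defn} For a Gauduchon metric $\gw$, a torsion-free sheaf $\FF$ and a holomorphic vector bundle $V$, set
\[
\deg_\gw \FF = \int_X c_1^{BC}(\det \FF) \wedge \gw^{n-1}, \qquad \mu_{\max}(V,\gw) = \sup_{0 \neq \FF \subset V} \frac{\deg_\gw \FF}{\rk \FF}.
\]
\end{defn}

The supremum is finite and is attained by a saturated subsheaf \cite{Bruasse}. Thus condition (3) of Theorem \ref{t:main} says that $\mu_{\max}(E^*,\gw) < 0$ for some $\gw$. We use the following theorem.

\begin{thm}[\cite{LZZ}] \label{t:LZZ} Let $(X,\gw)$ be a compact Gauduchon manifold. A holomorphic vector bundle $E$ has a metric with $\Lambda_\gw \Theta_h > 0$ if and only if $\mu_{\max}(E^*,\gw) < 0$. If $X$ is projective and rationally connected, then $E = TX$ has this property for some $\gw$.
\end{thm}

\subsection{A converse to the Andreotti--Grauert theorem}

We recall two facts about pseudoeffective classes. First, the functionals $\xi \mapsto \int_X \xi \wedge \gw^{n-1}$, with $\gw$ Gauduchon, form an open convex cone $\mathcal G$ in the dual space of $H^{1,1}_{BC}(X,\R)$. By Lamari's lemma \cite{Lamari}, the dual cone of $\mathcal G$ is the pseudoeffective cone $\mathcal E$. Second, on a projective manifold $Y$ there is a line bundle $G$ such that $H^0(Y, G \otimes N) \neq 0$ for every pseudoeffective line bundle $N$ (see \cite[Ch. V, \S 1]{Nakayama}).

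\begin{prop} \label{p:sections} Let $X$ be projective, and suppose $\mu_{\max}(E^*,\gw) \geq 0$ for every Gauduchon metric $\gw$. Then there is a line bundle $L$ such that $H^0(X, (E^*)^{\otimes m} \otimes L) \neq 0$ for infinitely many $m$.
\begin{proof} Let $\mathcal C \subset H^{1,1}_{BC}(X,\R)$ be the convex hull of the classes $c_1(\det \FF)/\rk \FF$ of the nonzero saturated subsheaves of $E^*$. Fix an ample line bundle $A$. We claim that $\mathcal C + \delta c_1(A)$ meets $\mathcal E$ for every $\delta > 0$.

If not, some nonzero functional $\ell$ is nonnegative on $\mathcal E$ and nonpositive on $\mathcal C + \delta c_1(A)$. Since $c_1(A)$ is interior to $\mathcal E$, we have $\ell(A) > 0$, and $\ell \leq - \delta \ell(A)$ on $\mathcal C$. By duality $\ell \in \overline{\mathcal G}$. Let $\ell_0 \in \mathcal G$ be the functional of a fixed Gauduchon metric $\gw_0$. For $\eps > 0$ we have $\ell + \eps \ell_0 \in \mathcal G$, and on $\mathcal C$ this functional is at most $-\delta \ell(A) + \eps \mu_{\max}(E^*,\gw_0)$. For small $\eps$ this contradicts the hypothesis, which proves the claim.

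Let $r = \rk E$, and let $\pi \colon Y \to X$ be the bundle of complete flags $E_1 \subset \dots \subset E_r$ in the fibers of $E$. Set $L_j = (\det E_j)^{-1}$. We write line bundles on $Y$ additively. A saturated subsheaf $\FF \subset E^*$ of rank $j$ gives a nonzero map $\det \FF \to \Lambda^j E^*$, and hence a nonzero section of $L_j - \pi^* \det \FF$. By the claim, for every $\delta > 0$ there are numbers $c_j \geq 0$ with $\sum j c_j = 1$ such that $\sum c_j L_j + \delta \pi^* A$ is pseudoeffective. Letting $\delta \to 0$ along a subsequence, we find such numbers for which $\sum c_j L_j$ itself is pseudoeffective.

After replacing $A$ by a power, $H = \sum L_j + \pi^* A$ is ample. Fix $d$ so large that $dH - G$ is effective and $dH + \sum t_j L_j$ is ample for all $t_j \in [0,1]$. For each integer $i \geq 1$ the line bundle $\sum \lceil i c_j \rceil L_j + dH$ is then pseudoeffective. Consequently
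\[
\sum_j d_j L_j + 2d\, \pi^* A, \qquad d_j = \lceil i c_j \rceil + 2d,
\]
has a nonzero section. By the Borel--Weil theorem, $\pi_* \left( \sum d_j L_j \right)$ is a Schur power of $E^*$, and is a direct summand of $(E^*)^{\otimes m}$ with $m = \sum j d_j \geq i$. The proposition follows with $L = A^{2d}$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}] Suppose (1) holds. By continuity and compactness there are a finite partition of unity $\{\rho_a\}$ and vector fields $u_a$ with $\Theta_h(u_a) > 0$ on $\supp \rho_a$. For any metric $\gw_0$ and small $\eps > 0$, the metric $\gw$ dual to $\sum \rho_a u_a \otimes \bar u_a + \eps \gw_0^{-1}$ satisfies (2). The converse and the approximation statement are Proposition \ref{p:corrugation}. Condition (2) depends only on the conformal class of $\gw$, so it is equivalent to (3) by Theorem \ref{t:LZZ}.

By Serre duality, (4) says that for every $L$ the bundle $(E^*)^{\otimes m} \otimes L$ has no nonzero sections when $m$ is large. If (2) holds, this bundle has negative mean curvature for large $m$, and the maximum principle gives (4). Finally, (4) implies (3) by Proposition \ref{p:sections}.
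\end{proof}

\section{Classification on complex surfaces}

By Theorem \ref{t:main}, we must decide which compact surfaces satisfy
\begin{equation} \label{f:star}
\mu_{\max}(\Omega^1_X, \gw) < 0 \quad \mbox{for some Gauduchon metric } \gw.
\end{equation}
Equivalently, the canonical bundle $K_X$ and all invertible subsheaves of $\Omega^1_X$ must have negative degree. On a surface the Gauduchon condition $\del\delb \gw = 0$ is linear in $\gw$, and so is the degree.

\subsection{Blowups and quotients}

\begin{lemma} \label{l:blowup} Condition (\ref{f:star}) is preserved by blowing up a point, and it descends along finite unramified Galois covers.
\begin{proof} Let $p \colon X \to X'$ be a blowup with exceptional curve $C$. Let $\gw'$ satisfy (\ref{f:star}) on $X'$, and let $\gw_1$ be any Gauduchon metric on $X$. An invertible subsheaf $N \subset \Omega^1_X$ has the form $p^* N' \otimes \OO(mC)$, and by Hartogs' theorem $N'$ maps nontrivially to $\Omega^1_{X'}$. Also $K_X = p^* K_{X'} \otimes \OO(C)$ and $\int_C p^* \gw' = 0$. Hence
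\[
\mu_{\max}(\Omega^1_X, p^* \gw' + \eps \gw_1) \leq \mu_{\max}(\Omega^1_{X'}, \gw') + \eps\, \mu_{\max}(\Omega^1_X, \gw_1),
\]
which is negative for small $\eps > 0$.

For a Galois cover, sum a metric satisfying (\ref{f:star}) over the deck group. The sum still satisfies (\ref{f:star}), and it descends. Pulling back subsheaves multiplies their degrees by the order of the group, so (\ref{f:star}) holds on the quotient.
\end{proof}
\end{lemma}

\subsection{Kato surfaces}

A \emph{Kato surface} is a minimal surface with $b = b_2 > 0$ containing a global spherical shell. By \cite{Kato}, such a surface $X$ is built from a composition $\pi \colon \hat B \to B$ of $b$ point blowups of the unit ball in $\C^2$ and a holomorphic embedding $\sigma \colon \overline{B} \to \hat B$. One takes $W = \hat B \setminus \sigma(\overline{B})$ and glues its two boundary spheres by $\sigma \circ \pi$. In particular $\pi_1(X) = \Z$, and restriction to $W$ identifies $H^2(X,\Z)$ with $H^2(\hat B,\Z)$. The classes $e_1, \dots, e_b$ of the total transforms of the exceptional curves form a basis, with
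\[
e_i \cdot e_j = - \delta_{ij}, \qquad c_1(K_X) = e_1 + \dots + e_b.
\]
Every irreducible curve $C \subset X$ satisfies
\begin{equation} \label{f:nef}
K_X \cdot C \geq 0.
\end{equation}
Indeed, if $C^2 = 0$ then the class of $C$ vanishes, and if $C^2 < 0$ then (\ref{f:nef}) follows from adjunction and minimality.

\begin{lemma} \label{l:foliations} Let $X$ be a Kato surface, and let $N \subset \Omega^1_X$ be a saturated subsheaf of rank one. Then one of the following holds:
\begin{enumerate}
\item $K_X \cdot N \leq -1$.
\item $N \cong \OO(-D)$ for some nonzero effective divisor $D$.
\end{enumerate}
\begin{proof} The sheaf $N$ is reflexive, hence invertible. On a spherical shell in $W$ adjacent to $\del \hat B = \del B$, it is determined by its slope, which is a meromorphic function or identically $\infty$. By Levi's extension theorem the slope extends to $B$. So there is a holomorphic $1$-form $\eta$ on $B$, with isolated zeros, which generates $N$ on the shell.

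Under a blowup, a holomorphic $1$-form with isolated zeros pulls back to a form vanishing to some order $l \geq 0$ along the exceptional curve. Dividing by this factor and repeating, we see that the saturation of the sheaf generated by $\pi^* \eta$ has class $\sum l_i e_i$ with all $l_i \geq 0$. This saturation agrees with $N$ on the shell, and hence on the connected set $W$. Therefore $K_X \cdot N = - \sum l_i$, and (1) holds unless $c_1(N) = 0$.

Suppose $c_1(N) = 0$. Since $b_1(X) = 1$, we have $H^0(X,\Omega^1_X) = 0$, and $H^1(X,\C) \to H^1(X,\OO)$ is an isomorphism \cite{BHPV}. Thus $N$ is nontrivial and flat. Let $\gamma$ generate the deck group of the universal cover $\tilde X$. Sections of $N^{-1}$ are functions on $\tilde X$ which $\gamma$ multiplies by a constant $\lambda \neq 1$. The inclusion $N \subset \Omega^1_X$ is a nonzero holomorphic $1$-form $\tilde\eta$ on $\tilde X$ with $\gamma^* \tilde\eta = \lambda \tilde\eta$.

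The form $d\tilde\eta$ is a section of $K_X \otimes N^{-1}$. If it were nonzero, its divisor would have intersection number $K_X^2 = -b < 0$ with $K_X$, contradicting (\ref{f:nef}). Hence $\tilde\eta = dF$, where $\gamma^* F - \lambda F$ is constant. As $\lambda \neq 1$, we can add a constant to $F$ to make it a nonzero section of $N^{-1}$. This section has zeros because $N$ is nontrivial, which gives (2).
\end{proof}
\end{lemma}

To choose the Gauduchon metric we use the following criterion (\cite[Theorem 5.6]{ST}, cf. \cite{Buchdahl}). Let $X$ be a non-K\"ahler surface. There is an exact real $(1,1)$-form $\gamma_X$ which has positive integral against every Gauduchon metric. A $\del\delb$-closed real $(1,1)$-form $\xi$ is Aeppli cohomologous to a Gauduchon metric if and only if $\int_X \xi \wedge \gamma_X > 0$ and $\int_D \xi > 0$ for every effective divisor $D$ with $D^2 < 0$.

\begin{prop} \label{p:Kato} Every Kato surface satisfies (\ref{f:star}).
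\begin{proof} Fix a Gauduchon metric $\gw$ and a closed $(1,1)$-form $\kappa$ representing $c_1^{BC}(K_X)$. We have $\int_X \kappa \wedge \gamma_X = 0$. By (\ref{f:nef}) and the criterion above, for every $t \geq 0$ the Aeppli class of $\gw + t\kappa$ contains a Gauduchon metric $\gw_t$. For any line bundle $N$,
\[
\deg_{\gw_t} N = \deg_\gw N + t\, K_X \cdot N.
\]
Choose $t \geq 0$ with $t > \mu_{\max}(\Omega^1_X,\gw)$ and $tb > \deg_\gw K_X$. Then $\deg_{\gw_t} K_X < 0$. Let $N \subset \Omega^1_X$ be saturated of rank one. In case (1) of Lemma \ref{l:foliations} we have $\deg_{\gw_t} N \leq \mu_{\max}(\Omega^1_X,\gw) - t < 0$. In case (2) we have $\deg_{\gw_t} N = - \int_D \gw_t < 0$. Passing to the saturation does not decrease the degree of a subsheaf, so (\ref{f:star}) holds.
\end{proof}
\end{prop}

\begin{proof}[Proof of Corollary \ref{c:surfaces}] By Theorem \ref{t:main} it suffices to determine when (\ref{f:star}) holds. Suppose that it does. Then all plurigenera of $X$ vanish and $H^0(X,\Omega^1_X) = 0$. By the Enriques--Kodaira classification \cite{BHPV}, $X$ is rational or of class VII.

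An Inoue surface is a quotient of $\mathbb H \times \C$ by a group which acts on the coordinate $w$ of the upper half-plane $\mathbb H$ by real affine maps \cite{Inoue}. So $dw$ spans a line subbundle of its cotangent bundle, with the invariant metric $|dw|^2 = (\im w)^2$. The curvature of this metric is semipositive and nonzero. On any blowup, the pullback of this line bundle is a subsheaf of $\Omega^1$ having positive degree for every Gauduchon metric. Hence the minimal model of $X$ is not an Inoue surface.

Conversely, rational surfaces satisfy (\ref{f:star}) by Theorem \ref{t:LZZ}. For surfaces of class VII, Lemma \ref{l:blowup} reduces us to the case where $X$ is minimal and is not an Inoue surface. If $b_2 = 0$, then $X$ is a Hopf surface by Bogomolov's theorem \cite{Teleman}. It has a primary Hopf surface as a finite Galois cover, so (\ref{f:star}) follows from Corollary \ref{c:primary} and Lemma \ref{l:blowup}. If $b_2 > 0$, then $X$ contains a global spherical shell by \cite{GSS}, and Proposition \ref{p:Kato} applies.
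\end{proof}

\end{document}
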